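\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\prim}{\mathrm{prim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
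\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorem1}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Wall-Crossing with Broad Light Points]{Wall-Crossing with Broad Light Points in Landau--Ginzburg Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ross and Ruan proved a wall-crossing formula for the weighted Fan--Jarvis--Ruan--Witten theory of a Fermat polynomial, in genus zero and with narrow insertions. For any non-degenerate quasi-homogeneous polynomial and any admissible diagonal group, we define weighted invariants in which both the heavy and the light points carry arbitrary states, broad ones included. We prove the wall-crossing formula for these invariants in every genus. The resulting big $I$-function has a variable for every state and determines the whole Lagrangian cone. We obtain closed hypergeometric series with the same property for all polynomials in two variables, and for homogeneous polynomials in at least four variables with central charge greater than two and minimal group.
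\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $W$ be a polynomial on $V=\C^N$ satisfying
\[
W(c^{q_1}x_1,\dots,c^{q_N}x_N)=c\,W(x_1,\dots,x_N).
\]
We assume that $W$ is \emph{non-degenerate}: its only critical point is the origin, and it determines the charges $q=(q_1,\dots,q_N)\in(0,1)^N$. Fix a finite group $G$ of diagonal symmetries of $W$ containing $J=e^{2\pi iq}$. The Fan--Jarvis--Ruan--Witten (FJRW) theory of $(W,G)$ is a cohomological field theory on a state space $H=\bigoplus_{\gamma\in G}H_\gamma$. If $\gamma$ fixes only the origin, the sector $H_\gamma$ is \emph{narrow} and has dimension one. Otherwise it is \emph{broad}, and it is the primitive cohomology of a projective hypersurface $X_\gamma$. The constructions of the theory in \cite{fjr,pv,kl} agree for narrow insertions \cite{cll}. For broad insertions we use that of Kiem--Li \cite{kl}.

Ross and Ruan \cite{rr} studied a version of the theory with \emph{light} marked points of weight $\epsilon$, which may collide. Their main theorem places the generating function $\cJ^\epsilon$ on Givental's Lagrangian cone when $W$ is Fermat, $G=\langle J\rangle$, and all insertions are narrow. It was extended to genus one by Guo--Ross \cite{gr}, and to all genera by Zhou \cite{zhou} and by Clader--Janda--Ruan \cite{cjr}, who also treat hybrid models. Beyond the Fermat case, Gu\'er\'e \cite{guere} proved a mirror theorem for chain polynomials with maximal group, where the broad states come from coordinate subspaces. Shoemaker \cite{shoe} computed compact type $I$-functions of gauged linear sigma models. Recently He--Li \cite{hl} determined the Polishchuk--Vaintrob theory of $x^p+y^q$ in all sectors by WDVV reconstruction.

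None of these wall-crossing formulas allows a general broad state at a light point, so their $I$-functions usually reach only part of the cone. The difficulty appears already when two broad points $y_1,y_2$ collide and $W$ is homogeneous. A broad state is a cycle in $W^{-1}(0)$ which constrains the value of a field $\varphi$. The Witten class requires the total residue
\[
\frac{W(\varphi(y_1))-W(\varphi(y_2))}{y_1-y_2}
\]
to vanish, and the two constraints stop implying this when $y_1=y_2$. Our remedy is to impose the constraints while the points are distinct, and then take a closure in a space of jets. The cycles need not be algebraic, so we take the closure of the whole family of rays in $W^{-1}(0)$ and use it as a correspondence.

\subsection*{Statement of Results}

In Section \ref{sec:main} we define genus $g$ invariants with $m$ heavy points and $n$ points of weight $\epsilon$, for arbitrary insertions in $H$. For $\bt(z)\in H[z]$ and $\bu\in H$, with coordinates $t$ and $u$, put
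\[
\cF_g^\epsilon(t,u):=\sum_{2g-2+m+n\epsilon>0}\frac1{m!\,n!}\big\langle\bt(\psi)^m\,\big|\,\bu^n\big\rangle^\epsilon_g .
\]
For $\epsilon>1$, written $\epsilon=\infty$, there are no light points and this is the FJRW potential. We also define a \emph{big $I$-function}
\[
\bI(u,z)=z\one+\bu+O(u^2)\in H[z,z^{-1}][[u]].
\]
Each coefficient of $\bI$ is a hypergeometric factor times an equivariant class of an explicit variety of polynomial maps $\C\to V$; see \eqref{eq:I}. Its definition involves neither nodal curves nor virtual classes. Let $\bI^\epsilon$ be the part of degree at most $1/\epsilon$ in $u$, and set
\begin{align*}
\cJ^\epsilon(t,u,z)&:=\bI^\epsilon(u,z)+\bt(-z)+\sum_{k}\sum_{m+n\epsilon>1}\frac{\beta^k}{m!\,n!}\Big\langle\frac{\beta_k}{z-\psi},\bt(\psi)^m\,\Big|\,\bu^n\Big\rangle^\epsilon_0,\\
\hat\bt(z)&:=\bt(z)+z\one+\bI^\epsilon(u,-z)^+ .
\end{align*}
Here $\beta_k,\beta^k$ are dual bases of $H$, and $+$ selects the nonnegative powers of $z$. The Lagrangian cone $\cL$ is parametrized by $\cJ^\infty(t,-z)$.

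\begin{theorem1}\label{thm1}
For every pair $(W,G)$ and every $\epsilon>0$,
\[
\cJ^\epsilon(t,u,z)=\cJ^\infty(\hat t,z)\qquad\text{and}\qquad\cF^\epsilon_g(t,u)=\cF_g^\infty(\hat t)\quad(g\geq1).
\]
In particular, $\cJ^\epsilon(t,u,-z)$ lies on the cone $\cL$ of the full state space.
\end{theorem1}

We deduce this from an identity of cohomology classes, Theorem \ref{thm:cycle}. For Fermat $W$, $G=\langle J\rangle$ and narrow $\bt,\bu$, it specializes to the main theorem of \cite{rr} and the numerical formula of \cite{zhou}. The new feature is that $\bu$ ranges over all of $H$, which has the following consequence.

\begin{theorem1}\label{thm2}
For every $(W,G)$, the series $\bI(u,-z)$ lies on $\cL$ and determines it. Hence $\bI$ determines all genus zero FJRW invariants, with any number of broad insertions.
\end{theorem1}

The wall-crossing formula holds for any rule for colliding points that satisfies one factorization axiom. Choosing the rule well gives closed formulas. For $c\in\Q$ write
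\begin{equation}\label{eq:bracket}
[c]:=\prod_{\substack{0<b<c\\ b-c\in\Z}}bz\ \Big/\prod_{\substack{c\leq b<0\\ b-c\in\Z}}bz .
\end{equation}

\begin{theorem1}[Corollary \ref{cor:planes}]\label{thm3}
If $N=2$, then for every $W$ and $G$ the cone $\cL$ contains, and is determined by, the hypergeometric series of Theorem \ref{thm:ci}.
\end{theorem1}

The last result covers transcendental broad states. Suppose that $W$ is homogeneous of degree $d$ and $G=\langle J\rangle$. Let $\phi_l$ be the generator of the narrow sector $J^{l+1}$, where $l\not\equiv-1$ is read modulo $d$. The only broad sector is $H^{N-2}_\prim(X)$, where $X=\{W=0\}\subset\proj^{N-1}$. Let $\alpha$ be its general element, with odd coordinates if $N$ is odd, and put $Q:=\frac{(-1)^N}2\int_X\alpha\cup\alpha$.

\begin{theorem1}\label{thm4}
Suppose that $N\geq4$ and $N(1-2/d)>2$. With $\theta:=(1+\sum_l l\,m_l-2k)/d$, the series
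\begin{equation}\label{eq:closed}
e^{u^0/z}\alpha+z\sum_{\substack{k,\,m_l\geq0\\ \theta\notin\Z}}\frac{(Q\,\theta^{N-2}z^{N-3})^k}{k!}\prod_{l=0}^{d-2}\frac{(u^l/z)^{m_l}}{m_l!}\;[\theta]^{N-1}[\theta+k]\;\phi_{d\theta-1}
\end{equation}
lies on $\cL$ after $z\mapsto-z$, and determines $\cL$.
\end{theorem1}

For a general pair $(W,G)$ we do not have a closed form for the equivariant classes in $\bI$. Our identities hold in cohomology, whereas the narrow Fermat case in \cite{zhou} is proved in Chow groups.

\subsection*{Plan of the Paper}

Section \ref{sec:main} constructs the invariants and the $I$-function. Section \ref{sec:proofs} proves Theorem \ref{thm1} by computing the contribution of a rational tail and then localizing on a master space. The use of master spaces follows Zhou \cite{zhou,zhou2}, and the use of light points to produce big $I$-functions is due to Ciocan-Fontanine--Kim \cite{cfk}. Section \ref{sec:app} proves Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}.

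\section{Weighted Landau--Ginzburg Theory in All Sectors}\label{sec:main}

Cohomology has complex coefficients. We pair odd classes with odd variables, so that insertions are even and no Koszul signs appear. For a section $s$ of a complex vector bundle $F$, we write $e(F,s)$ for the pullback of the Thom class, which is supported on $\{s=0\}$. A \emph{projective orbifold} is a smooth proper Deligne--Mumford stack with projective coarse space.

\subsection{Moduli Spaces}

Let $\Lambda:=\{\theta\in\Q^N:e^{2\pi i\theta}\in G\}$. The dual lattice $\Lambda^\vee\subset\Z^N$ consists of the exponents of $G$-invariant Laurent monomials. Let $d$ be the exponent of $G$, and let $\theta(\gamma)\in\Lambda\cap[0,1)^N$ be the representative of $\gamma\in G$.

\begin{definition}
Let $\theta_1,\dots,\theta_n\in\Lambda$ and $\nu_i:=\theta_i-q$. A \emph{$W$-curve with phases $\theta_i$} consists of
\begin{enumerate}[i.]
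\item a connected proper nodal orbifold curve $C$, with balanced isotropy $\mu_d$ at the nodes and no other isotropy;
\item smooth points $y_1,\dots,y_n$, which may coincide;
\item line bundles $L_1,\dots,L_N$ and isomorphisms
\[
\kappa_a:L^a:=\textstyle\bigotimes_jL_j^{a_j}\longrightarrow\omega_C^{a\cdot q}\big(-\sum_i(a\cdot\nu_i)y_i\big),
\]
multiplicative in $a\in\Lambda^\vee$.
\end{enumerate}
A \emph{field} is a section of $\cV:=\bigoplus L_j$.
\end{definition}

A point of phase $\theta(\gamma)$ which meets no other point is an orbifold marking of monodromy $\gamma$, pushed forward to the coarse curve. In the Fermat case the $L_j$ are the bundles of the same name in \cite{rr}. In a local coordinate $w$ there are frames $e_j$ of $L_j$, unique up to $G$, with
\begin{equation}\label{eq:frame}
\kappa_a(e^a)=\prod_i(w-y_i)^{a\cdot\nu_i}\,dw^{a\cdot q}.
\end{equation}

Call a family of pointed nodal curves over a projective orbifold $S$ \emph{regular} if, locally on $S$, the smoothing parameters of those nodes which do not persist form part of a coordinate system. All families below are regular. Let $\cR_S$ be the reduced stack of $W$-structures with given phases on such a family. It is empty unless $(2g-2)q-\sum\nu_i\in\Z^N$. Otherwise, by \cite{chiodo}, it is proper and \'etale over the reduced stack of $d$-th roots of the smoothing parameters, with $|G|^{2g}$ points in each fiber. Thus $\cR_S$ is a projective orbifold. Moreover the \emph{average}
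\[
\av:H^*(\cR_S)\to H^*(S),
\]
defined as the push-forward divided by the degree, commutes with base change. We set $\av=0$ when $\cR_S$ is empty.

\subsection{State Space}

Let $V^\gamma$ be the fixed space of $\gamma$, let $N_\gamma$ be its dimension, and put
\[
H_\gamma:=H^*\big(V^\gamma,\{\re W>0\}\big)^G.
\]
The restriction of $W$ to $V^\gamma$ has an isolated critical point \cite{fjr}, so $H_\gamma$ is concentrated in degree $N_\gamma$. A narrow sector is generated by the class $1$; for $\gamma=J$ we call this generator $\one$. A $G$-invariant class supported on $Z_\gamma:=V^\gamma\cap W^{-1}(0)$ has an image in $H_\gamma$, which we call its \emph{state}.

Let $\Gamma$ be the group generated by $G$ and the weighted scalings. For broad $\gamma$, put $X_\gamma:=(Z_\gamma\setminus0)/\Gamma$, a projective variety with quotient singularities. Let $Y_\gamma\subset V^\gamma\times X_\gamma$ be the closure of the graph of the quotient map. For $\alpha\in H^*(X_\gamma)$, let $\cone(\alpha)$ be the state of the push-forward of $[Y_\gamma]\cup\alpha$ to $V^\gamma$. The next fact is standard (cf.\ \cite[\S2.5]{kl}).

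\begin{lemma}\label{lem:cone}
The map $\cone:H^{N_\gamma-2}_\prim(X_\gamma)\to H_\gamma$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\proj=(V^\gamma\setminus0)/\Gamma$. The complement $\proj\setminus X_\gamma$ is the quotient of the Milnor fiber by $G$, so $H_\gamma=\tilde H^{N_\gamma-1}(\proj\setminus X_\gamma)$. The residue map in the Gysin sequence identifies this group with primitive cohomology. A class of degree $N_\gamma$ supported on $Z_\gamma$ is determined by its restriction to $V^\gamma\setminus0$. Pulling the Gysin sequence back to $V^\gamma\setminus0$ therefore shows that $\cone$ inverts the residue map, up to sign.
\end{proof}

We identify the two spaces by this map. The correspondence $Y_\gamma$ is used at heavy points by Chang--Kiem--Li \cite{ckl}.

\subsection{Light Points}\label{sec:laws}

Light points will carry \emph{labels}. A label $\tau$ has a phase $\theta_\tau\in\Lambda$ and an integer \emph{order} $p_\tau\geq1$, such that $p_\tau+a\cdot\nu_\tau\geq0$ for all monomials $x^a$ of $W$. Consider a family of $W$-curves $\pi:C\to S$ and a set $B$ of labelled points which is \emph{isolated}, meaning that it never meets the other markings. Put
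\[
D_B:=\sum_{i\in B}p_iy_i,\qquad\bJ_B:=\pi_*(\cV|_{D_B}).
\]
For a holomorphic field $\varphi$ near $D_B$, the form $W(\varphi)$ is a section of $\omega_C(D_B)$. The sum of its residues along $D_B$ depends only on $\varphi|_{D_B}$, and so defines a function $R_B:\bJ_B\to\C$.

These data have a universal local model. Over $y\in\C^B$, use the frames \eqref{eq:frame} to identify $\bJ_B$ with $V[w]/\prod(w-y_i)^{p_i}$. A \emph{change of chart} at $y$ consists of a generator $f$ of the algebra $\C[w]/\prod(w-y_i)^{p_i+1}$ and units $g_1,\dots,g_N$ of $\C[w]/\prod(w-y_i)^{p_i}$ such that
\begin{equation}\label{eq:chart}
g^a=(f')^{a\cdot q}\prod_i\Big(\frac{f(w)-f(y_i)}{w-y_i}\Big)^{a\cdot\nu_i}\qquad(a\in\Lambda^\vee).
\end{equation}
It is an arrow from $y$ to $(f(y_i))_i$. The choice of $f$ is open in a vector bundle and the choice of $g$ is \'etale, so these arrows form a smooth groupoid. Let $\fD_B$ be the quotient stack. The pair $(\bJ_B,R_B)$ descends to $\fD_B$, and in any family it is pulled back along a natural map $S\to\fD_B$.

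If $B=B_1\sqcup B_2$, the open substack of $\fD_B$ where $B_1$ and $B_2$ are disjoint maps smoothly to $\fD_{B_1}\times\fD_{B_2}$. On this substack $\bJ_B=\bJ_{B_1}\oplus\bJ_{B_2}$ and $R_B=R_{B_1}+R_{B_2}$.

\begin{definition}
A \emph{collision law} assigns to every finite labelled set $B$, compatibly with bijections, a class
\[
\Phi_B\in H^*\big(\bJ_B,\{\re R_B>0\}\big)
\]
over $\fD_B$, such that $\Phi_{B_1\sqcup B_2}=\Phi_{B_1}\times\Phi_{B_2}$ where $B_1$ and $B_2$ are disjoint.
\end{definition}

Suppose that each label comes with a projective variety $X_\tau$ with quotient singularities, a class $\alpha_\tau\in H^*(X_\tau)$, and a closed substack $Y_\tau\subset R_{\{\tau\}}^{-1}(0)\times X_\tau$ of pure dimension. Where the points of $B$ are distinct, $\prod Y_i$ defines a substack of $\bJ_B\times\prod X_i$. Let $Y_B$ be its closure.

\begin{lemma}[Closure]\label{lem:closure}
The push-forwards $\Phi_B:=\mathrm{pr}_*\big([Y_B]\cup\prod_i\alpha_i\big)$ to $\bJ_B$ form a collision law.
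\end{lemma}

\begin{proof}
The function $R_B$ is regular and vanishes on a dense subset of $Y_B$. Hence $\Phi_B$ is defined with support in $R_B^{-1}(0)$. Factorization holds because closures and cycle classes commute with products and with smooth pullback.
\end{proof}

\begin{definition}
The \emph{canonical law} has a label for each vector in a basis of each $H_\gamma$, with phase $\theta(\gamma)$ and order $1$. At such a point, the coordinates of $\varphi(y)$ fixed by $\gamma$ define a map $ev:\bJ\to V^\gamma/G$, and $R=W\circ ev$. For narrow $\gamma$, we take $X_\tau$ to be a point and $Y_\tau=\bJ$. For broad $\gamma$, we take $X_\tau=X_\gamma$, the preimage $Y_\tau$ of $Y_\gamma$, and the primitive class $\alpha_\tau$ given by Lemma \ref{lem:cone}.
\end{definition}

Concretely, $Y_B$ is the closure of the locus where the $y_i$ are distinct and, for each broad $i$, the vector
\[
\Big(\varphi_j(y_i)\prod_{k\neq i}(y_i-y_k)^{\nu_{k,j}}\Big)_j\in V^{\gamma_i}/G
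\]
lies over the given point of $X_{\gamma_i}$. The canonical law is multilinear in the states, and it is the law meant in Theorems \ref{thm1} and \ref{thm2}. Until the end of Section \ref{sec:proofs} we allow any collision law.

\subsection{The Witten Class and Invariants}

We use a finite-dimensional form of Witten's equation $\bar\partial\varphi+\overline{\partial W}=0$, as Mochizuki \cite{mochizuki} and Chang--Li--Li \cite{cll} do in their topological descriptions of the Witten class.

Consider a family of $W$-curves over a projective orbifold, with labelled light points and with \emph{heavy} points. A heavy point meets no other marking, has phase $\theta(\gamma)$ and order $1$, and carries a state $\beta\in H_\gamma$. Define $D$, $\bJ$ and $R$ using all the markings. Let $\Phi$ be the product of the classes $ev^*\beta$ and the class which the law assigns to the light points. It is supported on $\{\re R\leq0\}$.

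A \emph{model} is a smooth Hermitian vector bundle $F$ on the base, with a linear map $\iota$ to fiberwise $\cV$-valued $(0,1)$-forms supported away from the nodes and markings. We require, on each fiber, that $F\to H^1(\cV)$ be onto, and that $\iota(F)$ pair nontrivially with
\[
dW(\varphi)\in H^0(\cV^\vee\otimes\omega_C(D))=H^1(\cV(-D))^\vee
\]
for every nonzero $\varphi\in H^0(\cV)$. Since $W$ is non-degenerate, $dW(\varphi)\neq0$, so any $F$ which maps onto $H^1(\cV(-D))$ is a model. Such $F$ exist locally. They exist globally by a partition of unity, since a projective orbifold is a quotient stack \cite{kresch} and therefore has enough vector bundles.

Given a model, let
\[
E:=\{(\varphi,b):\ b\in F,\ \bar\partial\varphi=\iota(b)\}.
\]
This is a vector bundle of rank $\chi(\cV)+\operatorname{rk}F$. Indeed, locally on the base, the solutions with poles along a sufficiently ample divisor form a vector bundle, and $E$ is the kernel of its surjection onto polar parts. Restriction to $D$ maps $E$ to $\bJ$. On the total space of $E$, define sections $s$ of $F$ and $\sigma$ of $F^\vee$ by
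\[
s(\varphi,b):=b,\qquad\sigma(\varphi,b)(b'):=\frac1{2\pi i}\int_C\sum_j\iota(b')_j\wedge\partial_jW(\varphi).
\]
Stokes' theorem and the definition of a model give
\begin{equation}\label{eq:ab}
\sigma(s)=-R,\qquad\{s=0,\ \sigma=0\}=\text{the zero section of }E.
\end{equation}
Let $\bar\sigma$ be the section of $F$ which is metrically dual to $\sigma$. Where $s+\bar\sigma=0$, we have $R=|s|^2=|\sigma|^2$. Hence $\Phi\cup e(F,s+\bar\sigma)$ is supported on the zero section, and we define the \emph{Witten class} by integration along the fibers of $E$:
\[
\cW:=(-1)^{\chi(\cV)}\int_E\Phi\cup e(F,s+\bar\sigma).
\]

\begin{lemma}
The class $\cW$ is independent of the model and commutes with base change.
\end{lemma}

\begin{proof}
Models pull back and metrics form a convex set, so it suffices to compare a model $F_1$ with $F_1\oplus F_2$. Use the homotopy $(s_1+\bar\sigma_1,\ s_2+r\bar\sigma_2)$ with $0\leq r\leq1$. At one of its zeros, $R=|s_1|^2+r|\sigma_2|^2$. On the support of $\Phi$ this forces $s_1=\sigma_1=s_2=0$, and so $\varphi=0$. At $r=0$, the factor $e(F_2,s_2)$ is the Thom class of $E_1\subset E$.
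\end{proof}

If $H^0(\cV)=0$ and $\Phi=1$, the homotopy $s+r\bar\sigma$ gives $\cW=e((R^1\pi_*\cV)^\vee)$. This is the class used in \cite{rr}.

For a regular family of curves $C\to S$ with heavy and light points, put
\[
\Omega_C(\beta_1,\dots,\beta_m\,|\,\tau_1,\dots,\tau_n):=\av(\cW)\in H^*(S).
\]
We extend this linearly to heavy insertions with coefficients in $H^*(S)$. Let $\vec\epsilon\in(0,1]^n$ satisfy $2g-2+m+\sum\epsilon_i>0$. We write $\Omega^{\vec\epsilon}_g$ for the class of the universal curve over the Hassett space $\M_{g,m|\vec\epsilon}$ \cite{hassett}, and $\Omega_g$ when $n=0$. The invariants in the introduction are the integrals of $\Omega_g^{(\epsilon,\dots,\epsilon)}$ against $\psi$-classes at the heavy points.

\begin{lemma}\label{lem:kl}
The classes $\Omega_g$ are the FJRW classes of \cite{kl}.
\end{lemma}

\begin{proof}
Kiem and Li work on a finite cover of the moduli space of $W$-curves, with the following data of Polishchuk--Vaintrob (\cite[\S4]{pv}; see also \cite[\S3.6]{cfgks}). There is a complex of vector bundles $s:E\to F$ representing $R\pi_*\cV$, and a surjection $E\to\bigoplus V^{\gamma_i}$ representing evaluation. There is also a cosection $\sigma'$ with $\sigma'(s)=-R$, which on $\{s=0\}$ is the Serre dual of $dW(\varphi)$. Their class is $(-1)^{\chi(\cV)}\av(s^!_{\sigma'}\xi)$. Here $\xi$ is the Borel--Moore class on $\{R=0\}$ pulled back from the product of the cones over the insertions, so $\xi$ is dual to $\Phi$.

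By a partition of unity, we can lift $[E\to F]\cong R\pi_*\cV$ to a chain map into the Dolbeault complex, with forms supported away from the nodes and markings. Since evaluation of smooth fields is onto, we can make the lift commute with evaluation. Then $F$ is a model with associated bundle $E$. Every convex combination of $\sigma$ and $\sigma'$ satisfies \eqref{eq:ab}, so $\cW$ may be computed with $\sigma'$.

It remains to show that $s^!_{\sigma'}\xi=\xi\cap e(F,s+\bar\sigma')$. On the normalized blow-up of $\{R=0\}$ along $\{\sigma'=0\}$, with exceptional divisor $Z$, we have an orthogonal splitting $F=F_0\oplus\so(-Z)$ with $F_0=\ker\sigma'$. The section $s$ lies in $F_0$, and $\bar\sigma'$ is the conjugate of the equation of $Z$. Therefore $e(F,s+\bar\sigma')$ pulls back to $-e(F_0,s)\cup[Z]$. On $\{\sigma'=0\}$ it restricts to $e(F,s)$. In \cite[Theorem 3.2]{kl}, $s^!_{\sigma'}\xi$ is defined by writing $\xi$ as a sum of push-forwards from these two spaces and capping with exactly these two classes. The projection formula finishes the proof.
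\end{proof}

By \cite[Theorem 4.5]{kl}, the $\Omega_g$ form a cohomological field theory with unit $\one$. We use two consequences. First, the pairing $(\beta,\beta'):=\Omega_0(\one,\beta,\beta')$ is non-degenerate. Second, $\cF_0^\infty$ satisfies the string, dilaton and topological recursion equations.

\subsection{The Big $I$-function}

Put all points of $B$ at $0\in\C$, and set
\[
\theta_B:=q+\sum_{i\in B}\nu_i,\qquad\gamma_B:=e^{2\pi i\theta_B}.
\]
The changes of chart with $f$ linear and $g$ constant form an extension $T_B$ of $\C^*$ by $G$. Let $z\in H^2(BT_B)$ be the weight of the tangent line at $0$. We say that the field $w^ke_j$ has \emph{exponent} $b=k+\theta_{B,j}$. By \eqref{eq:frame} it transforms like $w^b(dw/w)^{q_j}$, so it spans a line of weight $-bz$.

Let $i:V_B\hookrightarrow V^{\gamma_B}$ be the coordinate subspace indexed by those $j$ with $\theta_{B,j}\in\Z_{\leq0}$. A vector $c\in V_B$ gives the polynomial field $\sum c_jw^{-\theta_{B,j}}e_j$ of exponent zero, whose residue is $W(c)$. The group $T_B$ acts on these fields through $G$. Restricting $\Phi_B$ to them gives a class
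\[
\Phi_B|_{V_B}\in H^*(V_B,\{\re W>0\})^G[z].
\]
With $i_!:=(-1)^{\operatorname{codim}V_B}\,i_*$ and the notation \eqref{eq:bracket}, define
\begin{equation}\label{eq:I}
I_B(z):=z^{1-|B|}\prod_{j=1}^N[\theta_{B,j}]\cdot i_!\big(\Phi_B|_{V_B}\big)\in H_{\gamma_B}[z,z^{-1}],
\end{equation}
and
\[
\bI(u,z):=z\one+\sum_{n\geq1}\frac1{n!}\sum_{\tau_1,\dots,\tau_n}u^{\tau_1}\cdots u^{\tau_n}I_{\{\tau_1,\dots,\tau_n\}}(z).
\]
For the canonical law, $I_{\{\tau\}}$ is the state labelled by $\tau$, so $\bI=z\one+\bu+O(u^2)$. If $W$ is Fermat and all labels are narrow, then $\Phi_B=1$ and $V_B=0$, and \eqref{eq:I} gives the coefficients in \cite{rr}.

\subsection{Wall-Crossing Formula}

Call a partition $\cP$ of $\{1,\dots,n\}$ \emph{$\vec\epsilon$-light} if every block has total weight at most $1$. It defines a map $\rho_\cP:\M_{g,m+|\cP|}\to\M_{g,m|\vec\epsilon}$, which places the points of each block at the corresponding marking and stabilizes.

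\begin{theorem}\label{thm:cycle}
For every collision law, and whenever $2g-2+m+\sum\epsilon_i>0$,
\[
\Omega_g^{\vec\epsilon}(\beta_1,\dots,\beta_m\,|\,\tau_1,\dots,\tau_n)=\sum_{\cP}\rho_{\cP*}\,\Omega_g\Big(\beta_1,\dots,\beta_m,\big(I_B^+(-\psi_B)\big)_{B\in\cP}\Big),
\]
where $\cP$ runs over the $\vec\epsilon$-light partitions.
\end{theorem}

\section{Proof of the Wall-Crossing Formula}\label{sec:proofs}

\subsection{Rational Tails}

Put $\mu_B(z):=z^{|B|-1}I_B(z)$. Dots will stand for heavy and light insertions that play no role.

\begin{lemma}\label{lem:tail}
The series $\mu_B$ is a polynomial in $z$. Let $C'\to S$ be a regular family with an isolated marking $y$, and let $\cN$ be a line bundle on $S$. Form $C$ by gluing the section at infinity of the projective completion of $\cN$ to $y$, and place the points of $B$ on the zero section. Then
\[
\Omega_C(\dots|\,B)=\Omega_{C'}\big(\dots,\mu_B(c_1(\cN))\big),
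\]
where the last insertion is at the heavy point $y$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_B$ and $\gamma=\gamma_B$. We localize with respect to rotation of the tail.

\subsubsection*{Step 1: Fields on the Tail}
The bundle $L_j$ has degree $-\theta_j$ on the tail. So restricting a $W$-structure to $C'$ and forgetting the isotropy at $y$ gives a $W$-structure with phase $\theta(\gamma)$ at $y$. On each fiber this is a map of torsors under $H^1(C',G)$, hence a bijection. It therefore suffices to compare Witten classes over $\cR_S$.

Let $w$ be a linear coordinate on the tail, and let $\xi_{j,b}$ be the Laurent monomial $w^ke_j$ of exponent $b$. It is regular at $0$ if and only if $b\geq\theta_j$. It is regular at the node if and only if $b\leq0$, and it vanishes there if $b<0$. A field on $C$ is thus a pair of fields, on $C'$ and on the tail, such that the value $ev\in V^\gamma$ of the first at $y$ equals the exponent zero part of the second at the node.

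The $d$-fold cover of the rotation group of the tail acts on $C$ and $\cV$, trivially over $C'$. The line bundle spanned by $\xi_{j,b}$ has equivariant Chern class $-bz$, where $z=c_1(\cN)+\hbar$ and $\hbar$ is the equivariant parameter. The class $\Phi$ factors as $\Phi'\times\Phi_B$, where $\Phi'$ comes from the markings outside $B$. It is equivariant because $\Phi_B$ is pulled back from $\fD_B$.

\subsubsection*{Step 2: An Equivariant Model}
Choose a model $F'$ on $C'$ which maps onto $H^1(\cV(-D'))$, where $D'$ is the divisor of all markings of $C'$, including $y$. Let $E',s',\sigma'$ be the associated data. Choose a radial cutoff function $\zeta$ on the tail, equal to $0$ near the origin and to $1$ near the node. For $K$ large, let $F$ be the orthogonal sum of $F'$ and the lines spanned by the forms $\xi_{j,b}\,\bar\partial\zeta$ with $|b|\leq K$. A section of $\cV^\vee\otimes\omega_C(D)$ annihilated by $F$ vanishes on $C'$ and on the tail, so $F$ is a model.

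On the tail, an element of $E$ has the form
\[
\sum_{j,\,|b|\leq K}\big((1-\zeta)c_{j,b}+\zeta c^\infty_{j,b}\big)\xi_{j,b},
\]
where $c_{j,b}=0$ for $b<\theta_j$, $c^\infty_{j,b}=0$ for $b>0$, and $(c^\infty_{j,0})_j=ev$. The section $s$ has components $s'$ and $c^\infty_{j,b}-c_{j,b}$. Hence the fixed parts are
\[
E^{\rm fix}=E'\oplus V_B,\qquad F^{\rm fix}=F'\oplus V^\gamma,\qquad s=(s',\,ev-c),
\]
with $c=(c_{j,0})_j\in V_B$. In the moving parts, the coordinates $c^\infty_{j,b}$ with $b<0$ cancel against the corresponding summands of $F$. This leaves
\[
(-1)^{\operatorname{rk}E^{\rm mov}-\operatorname{rk}F^{\rm mov}}\frac{e(F^{\rm mov})}{e(E^{\rm mov})}=\prod_j\frac{\prod_{0<b\leq K}bz}{\prod_{\theta_j\leq b\leq K,\ b\neq0}bz}=\prod_j[\theta_j].
\]

\subsubsection*{Step 3: The Fixed Part}
The integrand of $\cW$ is supported on the zero section. So its integral over $E$ equals the integral of its restriction to $E^{\rm fix}$, divided by $e(E^{\rm mov})$. Over $E^{\rm fix}$, the section $s+\bar\sigma$ takes values in $F^{\rm fix}$, and we write $\sigma=(\sigma',\sigma'')$ there.

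Consider the homotopy $(s'+\bar\sigma',\ ev-c+r\bar\sigma'')$ with $0\leq r\leq1$. At one of its zeros, $R=|s'|^2+r|\sigma''|^2$. On the support of $\Phi$ this gives $s'=\sigma'=0$ and $c=ev$. By \eqref{eq:ab} for $C'$, the field on $C'$ vanishes, and then $c=0$. We may therefore set $r=0$. Integrating $\Phi_B|_{V_B}\cup e(V^\gamma,ev-c)$ over $c\in V_B$ gives $ev^*i_*(\Phi_B|_{V_B})$. The sign $(-1)^{\operatorname{rk}E^{\rm fix}-\operatorname{rk}F^{\rm fix}}$ is the sign for $C'$ times the sign in $i_!$. Together with Step 2, this proves the equivariant identity
\begin{equation}\label{eq:eqtail}
\cW_C(\dots|\,B)=\cW_{C'}\big(\dots,\mu_B(c_1(\cN)+\hbar)\big).
\end{equation}

\subsubsection*{Step 4: Polynomiality}
The left side of \eqref{eq:eqtail} is a polynomial in $\hbar$. Take $S$ to be a point and $C'=\proj^1$, with two further heavy insertions $\one$ and $\beta$. Then $(\beta,\mu_B(\hbar))$ is a polynomial for every $\beta$, so $\mu_B$ is a polynomial. We can now set $\hbar=0$ in \eqref{eq:eqtail}.
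\end{proof}

\begin{corollary}\label{cor:collide}
If the points of an isolated set $B$ coincide along a section $y$ of a regular family $C\to S$, then $\Omega_C(\dots|\,B)=\Omega_C(\dots,\mu_B(-\psi_y))$.
\end{corollary}

\begin{proof}
Blow up $y\times\{0\}$ in $C\times\proj^1$. This gives a regular family over $S\times\proj^1$. Over $S\times\{\infty\}$ it is $C$, and over $S\times\{0\}$ it is the family of Lemma \ref{lem:tail} with $\cN=T_y$. The two restrictions of its class agree.
\end{proof}

\subsection{Crossing One Wall}

Suppose that $\vec\epsilon$ lies on exactly one wall $\sum_{i\in B}\epsilon_i=1$ with $|B|\geq2$, and let $\vec\epsilon_+$ be nearby weights for which this sum exceeds $1$. Put $M=\M_{g,m|\vec\epsilon}$, and let $\rho:\M_{g,m|\vec\epsilon_+}\to M$ be the reduction map. Let $\jmath:\Delta\hookrightarrow M$ be the locus where the points of $B$ coincide, at a point $y$. No other marking can meet $y$, and $\Delta$ is the Hassett space in which $B$ is replaced by one heavy point. Its normal bundle is $T_y^{\oplus(|B|-1)}$.

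\begin{lemma}\label{lem:wall}
We have $\Omega_g^{\vec\epsilon}=\rho_*\Omega_g^{\vec\epsilon_+}+\jmath_*\Omega_\Delta\big(\dots,I_B^+(-\psi_y)\big)$, where $\Omega_\Delta$ is the class of the universal curve over $\Delta$.
\end{lemma}

\begin{proof}
Let $\C^*$ act on $\proj^1$ with tangent weight $\hbar$ at $0$. The master space $\mathcal M$ is the blow-up of $M\times\proj^1$ along $\Delta\times\{0\}$. Its exceptional divisor is $\mathcal E=\proj(T_y^{\oplus(|B|-1)}\oplus\C_\hbar)$.

Pull the universal curve back to $\mathcal M$ and blow up $y(\mathcal E)$. This inserts a rational tail $\proj(T_y\oplus\so(\mathcal E))$ over $\mathcal E$. For $i,i'\in B$, the difference $y_i-y_{i'}$ is divisible by a local equation of $\mathcal E$. So these sections lift to the smooth locus, and the quotients give their relative positions on the tail. We obtain an equivariant regular family over $\mathcal M$. Applying $\Omega$ to the finite approximations of the Borel construction gives an equivariant class.

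There are three fixed loci.
\begin{enumerate}[i.]
\item The locus $M\times\{\infty\}$ carries the universal curve of $M$, and its normal bundle has Euler class $-\hbar$.
\item The proper transform $\tilde M$ of $M\times\{0\}$ has normal Euler class $\hbar-[\mathcal E]$. Here the points of $B$ never all coincide, and the family is $\vec\epsilon_+$-stable. It is therefore pulled back along a birational morphism $\tilde M\to\M_{g,m|\vec\epsilon_+}$, and $\C^*$ acts trivially on it.
\item The locus $\proj(\C_\hbar)\cong\Delta$ has normal Euler class $\hbar(-\psi_y-\hbar)^{|B|-1}$. Here the family is that of Lemma \ref{lem:tail}, with $\cN=T_y\otimes\C_{-\hbar}$.
\end{enumerate}
By the localization formula, the push-forward of the equivariant class to $M$ is
\[
-\frac{\Omega^{\vec\epsilon}_g}{\hbar}+(\tilde M\to M)_*\frac{\Omega_g^{\vec\epsilon_+}}{\hbar-[\mathcal E]}+\frac1\hbar\,\jmath_*\Omega_\Delta\big(\dots,I_B(-\psi_y-\hbar)\big).
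\]
This is a polynomial in $\hbar$, so its coefficient of $\hbar^{-1}$ vanishes. The constant term of $(-\psi_y-\hbar)^k$ is $(-\psi_y)^k$ for $k\geq0$, and zero for $k<0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
We use induction on the number of subsets of $\{1,\dots,n\}$ with at least two elements and weight at most $1$. If there are none, the moduli space is $\M_{g,m+n}$, and we apply Corollary \ref{cor:collide} to each light point.

Otherwise, decrease the weights slightly to make them generic, and then move them generically towards $(1,\dots,1)$ until they reach a wall $B$. This changes neither side of the formula. Apply Lemma \ref{lem:wall}, and then the inductive hypothesis to both terms. The first term gives the light partitions which do not have $B$ as a block. The second gives those which do, because the $\psi$-class at a heavy point pulls back to the $\psi$-class under the maps $\rho_\cP$.
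\end{proof}

\subsection{Unstable Terms}

Put $I_B^-:=I_B-I_B^+$. By Lemma \ref{lem:tail}, it vanishes when $|B|=1$.

\begin{lemma}\label{lem:unstable}
If $|B|=n\geq2$, then $\big(\beta,I^-_B(z)\big)=\big\langle\frac\beta{z-\psi}\,\big|\,B\big\rangle_0^{1/(n-1)}$.
\end{lemma}

\begin{proof}
Let $S$ be a projective space of large dimension, with hyperplane class $h$, and let $y_2,\dots,y_n$ be some of its homogeneous coordinates. Let $C\to S$ be the projective completion of $\so(1)$. Put the heavy point at infinity and the light points at $y_1=0,y_2,\dots,y_n$. The heavy point has $\psi=h$, and $\Omega_C(\beta\,|\,B)$ is a polynomial in $h$.

On the linear subspace $\{y_2=\dots=y_n=0\}$, Corollary \ref{cor:collide} identifies this class with $\Omega_C(\beta,\mu_B(h))$. A class with two heavy points on $\proj^1$, in sectors $\gamma^{\pm1}$, has degree $2N_\gamma-2\chi(\cV)=0$. It equals the pairing, since adding a point of phase $q$ with state $\one$ changes nothing. Hence $\Omega_C(\beta\,|\,B)=(\beta,\mu_B(h))$.

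The linear subspace where all the other coordinates vanish is $\proj^{n-2}$, the Hassett space with weights $1/(n-1)$. Finally, $\int_{\proj^{n-2}}h^k/(z-h)$ equals $z^{k+1-n}$ if this power is negative, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Integrate Theorem \ref{thm:cycle} against $\psi$-classes at the heavy points and sum over $m$ and $n$. The sum over light partitions is the Taylor expansion of the substitution $t\mapsto\hat t$. This proves the identity for $g\geq1$.

The nonnegative powers of $z$ in $\cJ^\epsilon(t,u,z)$ and $\cJ^\infty(\hat t,z)$ agree by the definition of $\hat t$. Consider the negative powers, in degree $m$ in $t$ and $n$ in $u$. If $m+n\epsilon>1$, they agree by Theorem \ref{thm:cycle}. If $m+n\leq1$, both vanish. The remaining case is $m=0$ and $2\leq n\leq1/\epsilon$. Then a labelled set $B$ contributes $I_B^-$ to the left side, and a sum over all partitions of $B$ with at least two blocks to the right side. These are exactly the light partitions for the weights $1/(n-1)$. So the two sides agree by Lemma \ref{lem:unstable} and Theorem \ref{thm:cycle}.
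\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Mirror Theorem}

The proof of Theorem \ref{thm1} applies to every collision law. The following statement contains Theorem \ref{thm2}; its second part is argued as in \cite{rr}.

\begin{theorem}\label{thm:mirror}
For every collision law, $\bI(u,-z)$ lies on $\cL$. Any formal family on $\cL$ of the form $-z\one+\bu+O(u^2)$, with $\bu$ ranging over $H$, determines $\cL$.
\end{theorem}

\begin{proof}
For the first claim, set $t=0$ in Theorem \ref{thm1} and let $\epsilon\to0$; each coefficient in $u$ stabilizes.

By Givental \cite{giv2}, the string, dilaton and topological recursion equations imply that the tangent spaces $T$ of $\cL$ are $\C[z]$-modules, that they are parametrized by the primary variables $t_0\in H$, and that $\cL$ is the union of the spaces $zT$. Along the given family $t_0=\bu+O(u^2)$, so every tangent space occurs. The $u$-derivatives of the family lie in $T$ and generate it modulo $u$. Hence they generate $T$.
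\end{proof}

\subsection{Complete Intersection States}

Suppose that some broad states are cut out by equations. We can then treat those equations as extra coordinates, an idea used in Gromov--Witten theory by Wang \cite{wang} and Janda--Sultani--Zhou \cite{jsz}.

Let $f_1,\dots,f_h$ be nonzero $\Gamma$-semi-invariant polynomials. Write $W=\widetilde W(x,f(x))$, where each monomial of the polynomial $\widetilde W$ transforms under $\Gamma$ as $W$ does. For $\theta\in\Lambda$, let $o_l(\theta)$ be the minimum of $a\cdot\theta$ over the monomials $x^a$ of $f_l$. Call $(\theta,r)\in\Lambda\times\Z_{\geq0}^h$ \emph{positive} if every monomial of $\widetilde W$ has positive weight when $x_j$ has weight $\theta_j$ and $f_l$ has weight $o_l(\theta)+r_l$.

For a finite family $B$ of positive pairs $(\theta_i,r_i)$, put
\[
r_{B,l}:=\sum_ir_{i,l},\qquad\eta_{B,l}:=o_l(q)+\sum_i\big(o_l(\theta_i)-o_l(q)\big).
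\]
On $V^{\gamma_B}$, multiply the classes $-e(\C,x_j)$ for which $\theta_{B,j}\in\Z_{>0}$ and the classes $-e(\C,f_l)$ for which $\eta_{B,l}\in\Z$ and $\eta_{B,l}\leq0<\eta_{B,l}+r_{B,l}$. The proof below shows that the product is supported on $Z_{\gamma_B}$. Let $\phi_B\in H_{\gamma_B}$ be its state.

\begin{theorem}\label{thm:ci}
The positive pairs are the labels of a collision law with
\[
I_B(z)=z^{1-|B|}\prod_{j=1}^N[\theta_{B,j}]\prod_{l=1}^h\frac{[\eta_{B,l}+r_{B,l}]}{[\eta_{B,l}]}\ \phi_B .
\]
In particular, the corresponding series $\bI(u,-z)$ lies on $\cL$.
\end{theorem}

\begin{proof}
Give each label a sufficiently large order. For the monomials $x^a$ of $f_l$, the line bundles
\[
P_l:=L^a\Big(\sum_i\big(a\cdot\theta_i-o_l(\theta_i)\big)y_i\Big)
\]
are identified with one another by $\kappa$, and $f_l(\varphi)$ is a section of $P_l$. Put $D_l=\sum_ir_{i,l}y_i$ and
\[
\Phi_B:=\prod_l(-1)^{r_{B,l}}\,e\big(\pi_*(P_l|_{D_l}),\,f_l(\varphi)\big).
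\]
On the support of this class, a monomial of $\widetilde W$ with weights $k_i$ gives a section of $\omega_C(\sum(1-k_i)y_i)$. The $k_i$ are positive integers, so $W(\varphi)$ has no poles and $R_B=0$. Factorization follows from the Whitney formula.

When all points are at the origin, $\pi_*(P_l|_{D_l})$ has weights $-bz$ for $b=\eta_{B,l},\dots,\eta_{B,l}+r_{B,l}-1$. The nonzero weights, with their signs, contribute $[\eta_{B,l}+r_{B,l}]/[\eta_{B,l}]$. If the weight zero occurs, the corresponding component of the section on $V_B$ is $f_l(c)$. Substituting into \eqref{eq:I} gives the formula.
\end{proof}

\begin{corollary}\label{cor:planes}
Choose coordinate planes in $V$ with no variable in common. There is a series as in Theorem \ref{thm:ci} whose linear terms span all narrow sectors and all sectors whose fixed space is one of these planes. If $N=2$, this series determines $\cL$.
\end{corollary}

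\begin{proof}
We may assume that each plane is a fixed space $V^\gamma$. On it, $W$ is a product of semi-invariant polynomials, one for each point of $X_\gamma$. Take all these factors as the $f_l$. Let $\widetilde W$ be the sum of these products and the remaining monomials of $W$.

For narrow $\gamma$, the pair $(\theta(\gamma),0)$ is positive. If $V^\gamma$ is one of the planes and $f_l$ is one of its factors, then $\theta(\gamma)$ together with the $l$-th unit vector is positive, and its linear term is the state of $-e(\C,f_l)$. These states span $H_\gamma$ by Lemma \ref{lem:cone}. That lemma also gives $H_\gamma=0$ when $N_\gamma=1$. So for $N=2$ we have spanned $H$, and Theorem \ref{thm:mirror} applies.
\end{proof}

For example, take the Calabi--Yau polynomial $x_1^{12}+x_2^{12}+x_3^6+x_4^3+x_5^3$ with $G=\langle J\rangle$. Its marginal states are the narrow sectors $J^2,J^4,J^7$ and the two-dimensional sector $J^3$, which fixes the $(x_4,x_5)$-plane. The corollary covers all five directions, where \cite{rr} covers three.

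\subsection{Homogeneous Polynomials}

We now prove Theorem \ref{thm4}. We enlarge the canonical law by auxiliary labels, and give their variables values depending on $\alpha$ for which the $I$-function can be summed. Degrees of classes are complex degrees.

\subsubsection*{Step 1: Auxiliary Labels}
All phases will be multiples of $(1,\dots,1)$, so that $L_1=\dots=L_N=L$. Put $\bJ_n=V[w]/w^n$ and $Z_n=\{W(\varphi)\equiv0\bmod w^n\}\subset\bJ_n$. For $0\leq k<n/d$, let $Y_{n,k}\subset Z_n\times X$ be the closure of
\[
\big\{(w^k\varphi,[\varphi(0)]):\ \varphi(0)\neq0,\ W(\varphi)\equiv0\bmod w^{n-dk}\big\}.
\]
For $k=\lceil n/d\rceil$, let $Y_{n,k}=w^k\bJ_n\subset Z_n$, with a point in place of $X$. A \emph{polar label} of order $n$ has $\nu=-nq$. It consists of one of the $Y_{n,k}$, a cohomology class on $X$ (or on the point), and a monomial in $\lambda=-c_1(L|_y)$ and $z=-\psi_y$. The canonical broad label is $(Y_{1,0},\alpha)$.

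The $Y_{n,k}$ are invariant under all changes of the coordinate and of the frame of $L$. So we can apply Lemma \ref{lem:closure} without the constraint \eqref{eq:chart}, and multiply by the monomials. This gives factorizing classes for polar points on any smooth curve with any line bundle $L$. They are supported on $\{W(\varphi)|_D=0\}$, where $D$ is the divisor of the polar points. On a $W$-curve which also has narrow light points we use the same class. On its support $W(\varphi)$ has no poles, so we obtain a collision law.

Restricting to the origin, a set $B$ of polar points of total order $n$ gives a $(\C^*)^2$-equivariant class $K_B$ on $\bJ_n$ with support in $Z_n$. The subspace $Vw^k$ has weight $-\lambda_k$, where $\lambda_k:=\lambda+kz$. To any such class $K$ we attach
\begin{itemize}
\item the polynomial $\overline K\in\C[\lambda,z]$ obtained by forgetting the support, and
\item for $0\leq k<n/d$, the state $K^{(k)}\in H^{N-2}_\prim(X)[z]$ of its restriction to $Vw^k$, for the subtorus $\lambda_k=0$.
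\end{itemize}
If $W(c)\neq0$, the point $cw^k$ is fixed by this subtorus and lies outside $Z_n$. Hence
\begin{equation}\label{eq:div}
\lambda_k\text{ divides }\overline K\quad\text{for }0\leq k<n/d.
\end{equation}

Let $v=v_1+v_3+v_4+\cdots$ with $v_1=(Y_{1,0},\alpha)$. For $n\geq3$, let $v_n$ be a combination of polar labels of order $n$ with $k\geq1$, whose one-point classes have degree
\[
\delta_n:=n(N-2)/2+1
\]
and whose coefficients are homogeneous of degree $n$ in $\alpha$. Write
\[
\cK:=\sum_{r\geq0}\frac{K(v,\dots,v)}{r!\,z^r}=\sum_{n\geq0}\cK_n,
\]
where $v$ occurs $r$ times and $\cK_n$ is the part of total order $n$. Then $z\cK_n$ has degree $\delta_n$. We will choose $v$ so that
\begin{equation}\label{eq:goal}
\overline\cK=(1-Q\lambda^{N-2})^{-\lambda/z},\qquad\cK_n^{(k)}=0\quad(n\geq2).
\end{equation}
With $\Pi_k:=\lambda_0\cdots\lambda_{k-1}$, the first series is $\sum_k(Q\lambda^{N-2})^k\,\Pi_k/(k!\,z^k)$.

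\subsubsection*{Step 2: Reduction to \eqref{eq:goal}}
Take polar points of total order $n$ together with $m_l$ narrow points $\phi_l$. Then $\theta_B=\theta\cdot(1,\dots,1)$ with $\theta=(1+\sum lm_l-n)/d$, and on $T_B$ we have $\lambda=\theta z$. If $\theta\notin\Z$, then \eqref{eq:I} gives $z^{1-|B|}[\theta]^N\overline K(\theta z,z)\phi_{d\theta-1}$. If $\theta\in\Z_{>0}$, it gives a class supported at the origin of $V$, whose state is zero. If $\theta=-k\in\Z_{\leq0}$, then $k<n/d$ and it gives $z^{1-|B|}[\theta]^NK^{(k)}$.

Assume \eqref{eq:goal}. After summation, the last case contributes only for $n=1$, where it gives $e^{u^0/z}\alpha$. Since $\Pi_k=[\theta+k]/[\theta]$ at $\lambda=\theta z$, the first case gives the sum in \eqref{eq:closed}. Thus \eqref{eq:closed} is a specialization of $\bI$, and Theorem \ref{thm4} follows from Theorem \ref{thm:mirror}.

\subsubsection*{Step 3: A Bound on Poles}
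For every $v$, the series $z\log\overline\cK$ has polynomial coefficients. To see this we use Givental's polynomiality argument \cite{giv1}. Take an equivariant line bundle on $\proj^1$ for which $\lambda$ becomes $\lambda+cz$ at $\infty$, with $c\in\Z$. Forget supports and integrate the class of $r$ polar points over $(\proj^1)^r$. By localization and factorization, the exponential generating series of these integrals is
\[
\overline\cK(\lambda,z)\,\overline\cK(\lambda+cz,-z),
\]
so this product has polynomial coefficients. Comparing two consecutive values of $c$, we see that $\log\overline\cK(\lambda+z,z)-\log\overline\cK(\lambda,z)$ has polynomial coefficients too. Suppose that a coefficient of $\log\overline\cK$ has leading pole $h(\lambda)z^{-p}$ with $p\geq2$. Then $h'=0$. Also $h(0)=0$ by \eqref{eq:div}, so $h=0$.

\subsubsection*{Step 4: Fields with $\varphi(0)\neq0$}
The open set $U=\{\varphi(0)\neq0\}\subset\bJ_n$ has equivariant cohomology $\C[\lambda,z]/\lambda^N$, with hyperplane class $-\lambda$. Labels with $k\geq1$ force $\varphi$ to vanish at their point, so they contribute nothing on $U$. For $n$ copies of $v_1$, the locus $\{W(\varphi)|_D=0\}$ is smooth over $\C^n$ wherever all $\varphi(y_i)\neq0$, and there $Y_B$ is a graph over it. Hence $n!\,z^n\cK_n|_U$ is the push-forward of $\alpha^n$ from $Z_n\cap U$. This locus is cut out transversally by equations of weights $-(d\lambda+iz)$ with $0\leq i<n$.

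The state $K^{(0)}$ depends only on $K|_U$. For $n\geq3$ we have $\alpha^n=0$, and therefore
\begin{equation}\label{eq:start}
\lambda^N\text{ divides }\overline\cK_n,\qquad\cK_n^{(0)}=0.
\end{equation}
For $n=1$, the polynomial $z\overline\cK_1$ has degree $N/2$, and it vanishes modulo $\lambda^N$ because $\alpha$ is primitive. So $\overline\cK_1=0$. For $n=2$,
\[
2z^2\,\overline\cK_2\equiv-(d\lambda+z)(-\lambda)^{N-1}\int_X\alpha^2\equiv2Q\lambda^{N-1}z\pmod{\lambda^N}.
\]
The left side has degree $N$, and it is divisible by $z$ by Step 3. Thus $\overline\cK_2=Q\lambda^{N-1}/z$. Also $\cK_2^{(0)}=0$, since $\alpha^2$ is not of middle degree. So \eqref{eq:goal} holds in orders at most $2$.

\subsubsection*{Step 5: Induction on the Order}
Let $n\geq3$, and suppose that \eqref{eq:goal} holds in lower orders. Start with $v_n=0$. Adding a label to $v_n$ adds its one-point class to $z\cK_n$ and does not affect lower orders. Let $f$ be $z$ times the order $n$ part of
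\[
(1-Q\lambda^{N-2})^{-\lambda/z}-\overline\cK.
\]
This equals $z$ times the order $n$ part of the difference of the logarithms. By Step 3 it is a polynomial, homogeneous of degree $\delta_n$. By \eqref{eq:div}, \eqref{eq:start} and the expansion following \eqref{eq:goal}, it is divisible by $\Pi_1^N$ and by all $\lambda_k$ with $k<n/d$. The latter property persists when $v_n$ changes.

We treat the integers $1\leq k<n/d$ in increasing order. Assume that $\Pi_k^N$ divides $f$ and that $\cK_n^{(k')}=0$ for $k'<k$. We will arrange the same for $k+1$. Put $r=n-dk\geq1$. The hypothesis $N(1-2/d)>2$ says that $\varepsilon:=d(N-2)/2-N$ is positive, and
\begin{equation}\label{eq:deg}
\delta_n=kN+k\varepsilon+r(N-2)/2+1.
\end{equation}

Let $K[\beta]$ be the one-point class of $(Y_{n,k},\beta)$. It is pushed forward from $w^k\bJ_n$, whose normal bundle has Euler class $\pm\Pi_k^N$. So $\Pi_k^N$ divides $\overline{K[\beta]}$, and $K[\beta]^{(k')}=0$ for $k'<k$. Where the coefficient of $w^k$ is nonzero, $Y_{n,k}$ is cut out transversally by equations of weights $-(d\lambda_k+iz)$ with $0\leq i<r$. It follows that, for primitive $\beta$,
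\[
K[\beta]^{(k)}=c\,z^{kN+r-1}\beta\qquad\text{with a constant }c\neq0,
\]
and that
\[
K[1]^{(k)}=0,\qquad\overline{K[1]}\equiv\pm\Pi_k^N\prod_{0\leq i<r}(d\lambda_k+iz)\pmod{\Pi_{k+1}^N}.
\]

By homogeneity, $z\cK_n^{(k)}$ is either zero or $z^{\delta_n-N/2}$ times a primitive class. By \eqref{eq:deg} and $N\geq4$,
\[
\delta_n-N/2-(kN+r-1)=k\varepsilon+(r-1)(N-4)/2\geq0.
\]
So we can cancel $z\cK_n^{(k)}$ by adding a class $K[\beta]$ times a nonnegative power of $z$.

After doing so, write $f=\Pi_k^N\lambda_kf_1$. We need a homogeneous polynomial $h$ with
\[
f_1\equiv h\prod_{0<i<r}(d\lambda_k+iz)\pmod{\lambda_k^{N-1}}.
\]
If $r=1$ or $f_1=0$, take $h=f_1$. Otherwise the required degree of $h$ is the integer
\[
\delta_n-kN-r=k\varepsilon+r(N-4)/2+1>N-3.
\]
Expand $f_1/\prod_{0<i<r}(d\lambda_k+iz)$ in powers of $\lambda_k$, and truncate after $\lambda_k^{N-2}$. Since the degree is at least $N-2$, no negative power of $z$ occurs, and we take the result as $h$. Adding a suitable constant multiple of $hK[1]$ makes $f$ divisible by $\Pi_{k+1}^N$ and keeps $\cK_n^{(k')}=0$ for $k'\leq k$.

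At the end, all $\cK_n^{(k)}$ vanish and $f$ is divisible by $\Pi_{\lceil n/d\rceil}^N$. The class $K$ of $Y_{n,\lceil n/d\rceil}$ has $\overline K=\pm\Pi_{\lceil n/d\rceil}^N$, and all its $K^{(k)}$ vanish. A polynomial multiple of it therefore removes $f$. This proves \eqref{eq:goal} in order $n$, and completes the proof of Theorem \ref{thm4}. \qed

\end{document}
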